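\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\seq{\subseteq}
\def\inv{^{-1}}
\def\smd{\mathbin{\triangle}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\nreg{n_{\mathrm{reg}}}
\def\nstr{n_{\mathrm{str}}}

\title{Sharp bounds for stable regularity in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Conant, Pillay, and Terry showed that a $k$-stable subset of a finite group agrees with a union of cosets of a normal subgroup $H$ of bounded index, up to an error of size $\epsilon|H|$. We prove that, for fixed $k\geq 2$ and $\epsilon\to 0$, the optimal bound on the index is $\exp^{k-1}(\epsilon^{-1}\log\epsilon^{-1}+O_k(\epsilon^{-1}))$, a tower of exactly $k-1$ exponentials. The same bound is optimal if one asks only that every coset of $H$ be $\epsilon$-almost contained in, or $\epsilon$-almost disjoint from, the set. If $H$ need not be normal, the optimal bound for this last conclusion is $\Theta_k(\epsilon^{-(k-1)})$. This is also the optimal order in the lemma of Terry and Wolf for vector spaces over a fixed field $\F_p$.
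\end{abstract}

\maketitle

\section{Introduction}

A subset $A$ of a group $G$ is called \emph{$k$-stable} when $G$ contains no elements $a_1,\ldots,a_k,b_1,\ldots,b_k$ for which $a_ib_j\in A$ holds exactly when $i\leq j$. Terry and Wolf \cite{TW} discovered that stable subsets of $\F_p^n$ satisfy an arithmetic regularity lemma with no irregular cosets. This was extended to all finite groups in \cite{CPT}.

\begin{theorem}[Conant, Pillay, \& Terry \cite{CPT}]\label{thm:CPT}
Given $k\geq 1$ and $\epsilon>0$, there is an integer $n$ such that every $k$-stable subset $A$ of a finite group $G$ admits a normal subgroup $H\leq G$, of index at most $n$, with the following properties.
\begin{enumerate}[$(i)$]
\item For every $g\in G$, either $|gH\cap A|\leq\epsilon|H|$ or $|gH\setminus A|\leq\epsilon|H|$.
\item Some union $Y$ of left cosets of $H$ satisfies $|A\smd Y|\leq\epsilon|H|$.
\end{enumerate}
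\end{theorem}

Let $\nreg(k,\epsilon)$ be the least $n$ that suffices for $(i)$, and let $\nstr(k,\epsilon)$ be the least $n$ that suffices for $(ii)$. Since $(ii)$ implies $(i)$, we have $\nreg\leq\nstr$. Throughout, $\log$ and $\exp$ are to base $e$, and $f^j$ denotes the $j$-fold iterate of a function $f$.

The proof in \cite{CPT} uses an ultraproduct and gives no bound. Conant \cite[Theorem 4.1]{Co} proved that $\nstr(k,\epsilon)\leq\exp^{O_k(1)}(\epsilon\inv)$, where the height of the tower is controlled by an iterated Ramsey number, doubly exponential in $k$. To our knowledge this is the best previous bound, and no tower-type lower bound was known. Our main result determines the height of the tower and the leading term at its top.

\begin{theorem}\label{thm:main}
Fix $k\geq 2$. As $\epsilon\to 0$, both $\nreg(k,\epsilon)$ and $\nstr(k,\epsilon)$ have the form
\[
\exp^{k-1}\big(\epsilon\inv\log\epsilon\inv+O_k(\epsilon\inv)\big).
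\]
\end{theorem}

The tower is caused by normality. In the abelian case, Terry and Wolf \cite{TW,TW2} obtained $(i)$ with index $\exp(\epsilon^{-O_k(1)})$. Conant \cite[Theorem 1.3]{Co} then showed that, in any finite group, $(i)$ and $(ii)$ hold for a not necessarily normal subgroup of index $O_k(\epsilon^{-N_k})$, where $N_k=k^{2^{2^{2k}}}$. We find the optimal exponent for $(i)$.

\begin{theorem}\label{thm:poly}
Fix $k\geq 2$ and $0<\epsilon<\frac14$. If $A$ is a $k$-stable subset of a finite group $G$, then some subgroup $H\leq G$ of index $O_k(\epsilon^{-(k-1)})$ satisfies condition $(i)$ of Theorem \ref{thm:CPT}.

Conversely, there is an abelian example in which every such subgroup has index at least $(\epsilon\inv-3)^{k-1}$. For each prime $p$ and all large $n$, there is an example in $\F_p^n$ in which every such subgroup has index at least $(2p\epsilon)^{-(k-1)}$.
\end{theorem}

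Without normality, $(ii)$ turns out to be much more expensive than $(i)$.

\begin{theorem}\label{thm:structure}
Fix $k\geq 2$ and $0<\epsilon<\frac12$. If $A$ is a $k$-stable subset of a finite group $G$, then some subgroup $H\leq G$ of index $O_k(\epsilon^{-(2^{k-1}-1)})$ satisfies condition $(ii)$ of Theorem \ref{thm:CPT}. The exponent cannot be replaced by one of size $2^{o(k)}$, even for cyclic groups.
\end{theorem}

Our proofs are finitary, and rely on the good sets of Malliaris and Shelah \cite{MS}. The usual construction of an $\epsilon$-good set loses a factor of $\epsilon$ at each level of a binary tree, whose height is bounded only by an exponential in $k$ \cite{Ho}. We use that tree only with a constant in place of $\epsilon$. Each loss of a factor of $\epsilon$ is instead charged to one step of a half graph, and so there are at most $k-1$ such losses. We then show that a good set yields a good subgroup of comparable size. This step uses stabilizers, as do the arguments of Alon, Fox, and Zhao \cite{AFZ} and Conant \cite{Co}, but the size of the stabilizer comes from the good set instead of Haussler's packing lemma. As a byproduct, we obtain a partition of any $k$-stable graph into good sets with the optimal exponent $k-1$ (Corollary \ref{cor:graph}).

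Section 2 develops these tools, which are summarized in Theorem \ref{thm:scales}. Section 3 contains the proofs of Theorems \ref{thm:main}, \ref{thm:poly}, and \ref{thm:structure}, and the application to graphs.

\section{Good sets and good subgroups}

Fix $k\geq 2$ and a finite bipartite graph $(V,W;E)$ with $V$ and $W$ nonempty. We call the elements of $V$ \emph{rows} and those of $W$ \emph{columns}. The graph is \emph{$k$-stable} if it has no \emph{half graph} of size $k$, i.e., no rows $x_1,\ldots,x_k$ and columns $y_1,\ldots,y_k$ with $E(x_i,y_j)$ exactly when $i\leq j$.

Given $\emptyset\neq R\seq V$ and $Y\seq W$, a \emph{staircase of length $m$} in $R\times Y$ consists of rows $x_1,\ldots,x_m\in R$ and columns $y_1,\ldots,y_{m-1}\in Y$ with $E(x_i,y_j)$ exactly when $i\leq j$. Let $\sigma(R,Y)$ be the greatest length of such a staircase. A single row is a staircase, so $\sigma(R,Y)\geq 1$. Throughout this section we assume that
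\begin{equation*}
\sigma(V,W)\leq k.\tag{$*$}
\end{equation*}
This holds if the graph is $k$-stable, and it implies that the graph is $(k+1)$-stable. Reversing the order of the rows and of the columns shows that $(*)$ is preserved when $E$ is replaced by its complement.

Each row splits a nonempty set $Y\seq W$ into two \emph{parts}, namely its neighbors and its non-neighbors in $Y$. Let $\partial(Y)$ be the maximum, over all rows, of the size of the smaller part divided by $|Y|$. Following \cite{MS}, we call $Y$ \emph{$\delta$-good} if $\partial(Y)\leq\delta$.

We also use Shelah's $2$-rank $\rho(Y)$. Every nonempty $Y$ has $\rho(Y)\geq 0$, and $\rho(Y)\geq d+1$ if some row splits $Y$ into two nonempty parts, both of rank at least $d$. The rank is monotone, and $Y$ has a subset of the same rank with at most $2^{\rho(Y)}$ elements. Goodness and rank are defined symmetrically for sets of rows. Set
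\[
L=2^{k+3},\qquad c=\tfrac13(7k^2)^{-L},\qquad C_1=16L\cdot 2^{L(L+2)},\qquad C=2C_1c^{-k}.
\]

\begin{fact}\label{fact:good}
Let $Y$ be a nonempty set of columns, or a nonempty set of rows.
\begin{enumerate}[$(i)$]
\item \textnormal{(Hodges \cite[Lemma 6.7.9]{Ho})} $\rho(Y)\leq L$.
\item \textnormal{(Malliaris \& Shelah \cite{MS})} For any $0<\eta<\frac12$, $Y$ has an $\eta$-good subset of size at least $\eta^L|Y|$.
\end{enumerate}
\end{fact}
\begin{proof}
Part $(i)$ is a weak form of Hodges' bound, applied to the $(k+1)$-stable relation $E$ and its transpose. For $(ii)$, a set which is not $\eta$-good is split into two parts of relative size greater than $\eta$, and one of these has smaller rank. We can pass to such a part at most $L$ times.
\end{proof}

The next lemma says that, after restricting to a constant proportion of the columns, staircase length can be shared between two classes of rows.

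\begin{lemma}\label{lem:split}
Let $R\seq V$ and $\emptyset\neq Y\seq W$. Suppose $x\in R$ is adjacent to all of $Y$, and $x'\in R$ is adjacent to none of $Y$. Then there are $Y'\seq Y$, with $|Y'|\geq c|Y|$, and a partition $R=R_0\cup R_1$, with $x'\in R_0$ and $x\in R_1$, such that
\[
\sigma(R_0,Y')+\sigma(R_1,Y')\leq\sigma(R,Y).
\]
\end{lemma}
\begin{proof}
Let $\eta=1/(7k^2)$, and choose an $\eta$-good set $Z\seq Y$ with $|Z|\geq\eta^L|Y|$. Let $R_1$ consist of the rows in $R$ adjacent to more than half of $Z$, and let $R_0=R\setminus R_1$. Call $z\in Z$ \emph{exceptional} for a row if it lies in the smaller of the two parts into which that row splits $Z$. Each row has at most $\eta|Z|$ exceptional columns.

For $i\in\{0,1\}$, let $m_i$ be the minimum of $\sigma(R_i,Z')$ over all $Z'\seq Z$ with $|Z'|\geq\frac23|Z|$, and let $Z_i$ attain it. Then $Y'=Z_0\cap Z_1$ has size at least $\frac13|Z|\geq c|Y|$, and $\sigma(R_i,Y')\leq m_i$. So it suffices to find a staircase of length $m_0+m_1$ in $R\times Z$.

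We first define a random staircase $P_i$ of length $m_i$ in $R_i\times Z$ such that, for each fixed row $v$, the probability that some column of $P_i$ is exceptional for $v$ is at most $3(m_i-1)\eta$. If $m_i=1$, take any single row of $R_i$. Otherwise, take a maximal family of staircases of length $m_i$ in $R_i\times Z$ with pairwise disjoint sets of columns. By the definition of $m_i$, fewer than $\frac23|Z|$ columns are unused. So the family has more than $|Z|/(3(m_i-1))$ members, and at most $\eta|Z|$ of them have a column exceptional for $v$. Let $P_i$ be a uniformly random member.

Choose $P_0$, $P_1$, and a uniformly random $z\in Z$ independently. For each row of $P_i$, the probability that $z$ or a column of $P_{1-i}$ is exceptional for it is at most $3m_{1-i}\eta$. The sum of these probabilities is at most $6m_0m_1\eta\leq 6k^2\eta<1$. So for some outcome, every row of $P_1$ is adjacent to $z$ and to all columns of $P_0$, while no row of $P_0$ is adjacent to $z$ or to a column of $P_1$. List the rows of $P_1$ followed by those of $P_0$. List the columns of $P_1$, then $z$, then the columns of $P_0$. This is the required staircase.
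\end{proof}

\begin{proposition}\label{prop:chain}
Let $\emptyset\neq Y\seq W$ and $\gamma>0$. Suppose there are rows $x,x'$ such that at least $\gamma|Y|$ columns in $Y$ are adjacent to $x$ but not to $x'$. Then there are $1\leq r\leq\sigma(V,Y)-1$ and nonempty sets $Y_1,\ldots,Y_r\seq Y$ such that, writing $\delta_t=\partial(Y_t)$, we have $\delta_t>0$ for $t<r$, $\delta_r=0$, and
\[
|Y_t|\geq c^t\gamma\,\delta_1\cdots\delta_{t-1}|Y|\quad\text{for all }1\leq t\leq r.
\]
\end{proposition}
\begin{proof}
Along with $Y_t$, we construct a partition $\mathcal{R}_t$ of $V$ into $t+1$ classes such that each class contains a row whose adjacency is constant on $Y_t$, and
\[
\sum_{R\in\mathcal{R}_t}\sigma(R,Y_t)\leq\sigma(V,Y).
\]
To obtain $Y_1$ and $\mathcal{R}_1$, apply Lemma \ref{lem:split} to $V$ and the set of columns in $Y$ adjacent to $x$ but not to $x'$.

Suppose $Y_t$ and $\mathcal{R}_t$ are given. If $\delta_t=0$, set $r=t$ and stop. Otherwise, choose a row $v$ which splits $Y_t$ into two parts of size at least $\delta_t|Y_t|$. Let $R$ be the class of $v$, and let $u\in R$ be constant on $Y_t$. On one of the two parts, say $Y^*$, the rows $u$ and $v$ are constant with opposite values. Lemma \ref{lem:split}, applied to $R$ and $Y^*$, gives $Y_{t+1}\seq Y^*$ with $|Y_{t+1}|\geq c\delta_t|Y_t|$, and a partition of $R$ into two classes which separates $u$ from $v$. Replacing $R$ by these two classes gives a suitable $\mathcal{R}_{t+1}$, since $\sigma$ does not increase when columns are removed.

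Every class contributes at least $1$ to the displayed sum. Hence $t+1\leq\sigma(V,Y)$ at each stage, and the process stops as claimed.
\end{proof}

For the rest of this section, $G$ is a finite group, $A\seq G$, and the graph is given by $V=W=G$, with $E(x,y)$ if and only if $xy\in A$. We continue to assume $(*)$. Left translation of a set of columns preserves $\partial$ and $\rho$. A subgroup is $\epsilon$-good, as a set of columns, precisely when it satisfies condition $(i)$ of Theorem \ref{thm:CPT}.

In the next proof, the device of replacing the majority vote of a good set by one of its members comes from the construction of excellent sets in \cite{MS}.

\begin{lemma}\label{lem:subgroup}
If $H\leq G$ and $\emptyset\neq Y\seq H$, then there is a subgroup $K\leq H$ with $|K|\geq\frac12|Y|$ and $\partial(K)\leq C_1\partial(Y)$.
\end{lemma}
\begin{proof}
Let $\delta=\partial(Y)$ and $\eta=2^{-L-2}$, so that $C_1=16L\eta^{-L}$. We construct subgroups $H=H_0\geq H_1\geq\cdots$ such that $\rho(H_j)\leq L-j$ and, for some $g_j\in G$, the set $Y_j=g_jY\cap H_j$ has size at least $(1-\frac{j}{2L})|Y|$. Start with $g_0=1$. At every stage we have $j\leq L$, and so $|H_j|\geq|Y_j|\geq\frac12|Y|$. Thus it suffices to show that the construction can be continued whenever $\alpha:=\partial(H_j)>C_1\delta$.

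Choose a coset $xH_j$ and $i\in\{0,1\}$ such that $1_A$ takes the value $i$ on exactly $\alpha|H_j|$ elements of $xH_j$. By Fact \ref{fact:good}$(ii)$, these elements contain an $\eta$-good set of rows $Z$ with $|Z|\geq\eta^L\alpha|H_j|$. For $y\in H_j$, let $f(y)$ be the value taken by $1_A(zy)$ for all but at most $\eta|Z|$ elements $z\in Z$. Then $f(1)=i$. The proportion of pairs $(z,y)\in Z\times H_j$ with $1_A(zy)=i$ is $\alpha\leq\frac12<1-\eta$, so $f(w)\neq i$ for some $w\in H_j$. Define the subgroup
\[
H_{j+1}=\{h\in H_j: f(gh)=f(g)\text{ for all }g\in H_j\}.
\]

We first check that the rank drops. Choose $U\seq H_{j+1}$ with $|U|\leq 2^L$ and $\rho(U)=\rho(H_{j+1})$. The function $f$ equals $i$ on $U$ and $1-i$ on $wU$. Since $2^{L+1}\eta<1$, some $z\in Z$ satisfies $1_A(zy)=f(y)$ for all $y\in U\cup wU$. This row separates $U$ from $wU$, and so $\rho(H_j)\geq\rho(H_{j+1})+1$.

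Next, let $P$ be the number of ordered pairs $(y,y')\in Y_j^2$ which lie in different left cosets of $H_{j+1}$. For such a pair, there is $g\in H_j$ with $f(gy)\neq f(gy')$. Hence at least $(1-2\eta)|Z|\geq\frac12|Z|$ rows in $Zg\seq xH_j$ are adjacent to exactly one of $y$ and $y'$. On the other hand, $g_jY$ is $\delta$-good, so any one row separates at most $2\delta|Y|^2$ ordered pairs from $Y_j$. Double counting over the rows in $xH_j$ gives
\[
P\leq\frac{4\delta|Y|^2|H_j|}{|Z|}\leq\frac{4\delta|Y|^2}{\eta^L\alpha}\leq\frac{|Y|^2}{4L}.
\]
Let $a$ be the largest size of the intersection of $Y_j$ with a left coset of $H_{j+1}$. Then $P\geq|Y_j|(|Y_j|-a)\geq\frac12|Y|(|Y_j|-a)$, and so $a\geq|Y_j|-|Y|/(2L)$. Translating a coset which attains $a$ onto $H_{j+1}$ gives $g_{j+1}$.
\end{proof}

\begin{theorem}\label{thm:scales}
Let $H\leq G$ and $\gamma>0$. Suppose there are $x,x'\in G$ such that $xy\in A$ and $x'y\notin A$ for at least $\gamma|H|$ elements $y\in H$. Then there are $1\leq r\leq\sigma(G,H)-1$, numbers $\delta_1,\ldots,\delta_{r-1}>0=\delta_r$, and subgroups $K_1,\ldots,K_r\leq H$ such that, for all $1\leq t\leq r$,
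\begin{enumerate}[$(i)$]
\item $K_t$ is $C\delta_t$-good, and
\item $[G:K_t]\leq m_t$, where $m_t:=C[G:H]/(\gamma\,\delta_1\cdots\delta_{t-1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:chain} with $Y=H$, and then apply Lemma \ref{lem:subgroup} to each of the sets $Y_t$.
\end{proof}

\section{Proof of the main results}

We begin with some reductions common to all three upper bounds. Let $0<\epsilon<\frac12$, and let $A$ be a subset of a finite group $G$ satisfying $(*)$. Hypothesis $(*)$ and our conclusions are unaffected by complementing $A$, so we may assume that $\alpha:=|A|/|G|\leq\frac12$. If $\alpha\leq\epsilon$, then $H=G$ satisfies both conditions in Theorem \ref{thm:CPT}. So assume $\alpha>\epsilon$.

For uniformly random $x,x'\in G$, the expected number of $y\in G$ with $xy\in A$ and $x'y\notin A$ is $\alpha(1-\alpha)|G|$. Therefore Theorem \ref{thm:scales} applies with $H=G$ and $\gamma=\alpha/2$. We call the resulting sequence $(K_t,\delta_t,m_t)_{t\leq r}$ the \emph{basic sequence}. It satisfies
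\[
r\leq k-1,\qquad m_1=2C/\alpha\leq 2C/\epsilon,\qquad m_{t+1}=m_t/\delta_t.
\]

Given $K\leq G$, let $A_K$ be the union of the left cosets of $K$ in which $A$ has density greater than $\frac12$. Then $|A\smd A_K|\leq\partial(K)|G|$. Call a normal subgroup \emph{adequate} if it satisfies condition $(ii)$ of Theorem \ref{thm:CPT}. The normal core $N=\bigcap_{g\in G}gKg\inv$ has index at most $[G:K]!$, and it is adequate whenever $\partial(K)\leq\epsilon/[G:N]$.

Let $T(x)=x^x$. Since $T^{j+1}(x)=T^j(x^x)$, induction on $j\geq0$ shows that
\begin{equation}\label{eq:T}
T^j(x)=\exp^{j+1}\big(\log x+O_j(\log\log x)\big)\quad\text{as }x\to\infty.
\end{equation}

\begin{lemma}\label{lem:iterate}
Let $(K_t,\delta_t,m_t)_{t\leq r}$ be any sequence given by Theorem \ref{thm:scales}. If $1\leq s\leq r$ and $x\geq\max\{m_s,C/\epsilon\}$, then $G$ has an adequate normal subgroup of index at most $T^{r-s+1}(x)$.
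\end{lemma}
\begin{proof}
We use downward induction on $s$. The core $N_s$ of $K_s$ has index at most $\lfloor x\rfloor!\leq T(x)$, so we are done if it is adequate. This is the case if $s=r$, since $\delta_r=0$. If $N_s$ is not adequate, then $C\delta_s>\epsilon/[G:N_s]$, and so
\begin{equation}\label{eq:step}
m_{s+1}\leq C\epsilon\inv m_s[G:N_s].
\end{equation}
The right side is at most $x^2\lfloor x\rfloor!$, which is at most $T(x)$ because $x\geq 5$. Now apply the induction hypothesis to $s+1$ and $T(x)$.
\end{proof}

Applied to the basic sequence, this already gives
\begin{equation}\label{eq:uniform}
\nstr(k,\epsilon)\leq T^{k-1}(2C/\epsilon).
\end{equation}
To remove the factor $2C$ from the top of the tower, we will show that either one level of the tower can be saved, or $G$ acts on $G/K_1$ by automorphisms of a graph of bounded degree.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
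Let $\lambda=\epsilon\inv\log\epsilon\inv$, and assume $\epsilon$ is small in terms of $k$. By \eqref{eq:T}, it suffices to find an adequate normal subgroup of index at most $T^{k-2}(x)$, for some $x\leq\exp(\lambda+O_k(\epsilon\inv))$. Consider the basic sequence.

If $C\delta_1>\epsilon^2$, then $r\geq 2$ and $m_2\leq 2C^2\epsilon^{-3}$, so Lemma \ref{lem:iterate} with $s=2$ finishes the proof. We may therefore assume that $K:=K_1$ is $\epsilon^2$-good. Put $S=A_K$ and $m=[G:K]\leq 2C/\alpha$. Since $|A\smd S|\leq\epsilon^2|G|$, we have
\[
(\epsilon-\epsilon^2)|G|\leq|S|<|G|.
\]

Suppose first that $\sigma(G,K)\leq k-1$. Any element of $S$, together with any element of $G\setminus S$, witnesses the hypothesis of Theorem \ref{thm:scales} for $H=K$ and $\gamma=\frac12$. The resulting sequence has length at most $k-2$, and its first index bound is $2Cm\leq 4C^2/\epsilon$. Lemma \ref{lem:iterate}, applied to this sequence with $s=1$, finishes the proof.

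So suppose that $\sigma(G,K)=k$. We claim that
\begin{equation}\label{eq:doubling}
|S\inv S|\leq 2k|A|.
\end{equation}
Assume not, and fix a staircase $x_1,\ldots,x_k\in G$, $y_1,\ldots,y_{k-1}\in K$. For each $q\in S\inv S$, fix $s_q\in S$ with $s_qq\in S$. Choose $q\in S\inv S$ and $h,h'\in K$ uniformly and independently, and set
\[
x_0=s_qh,\qquad y_0=h\inv qh'.
\]
Given $q$, each of the $k$ products $x_0y_j$, for $0\leq j\leq k-1$, is uniformly distributed in a left coset of $K$ contained in $S$. So each lies outside $A$ with probability at most $\epsilon^2$. Since $SK=S$, the set $S\inv S$ is invariant under left and right multiplication by $K$, and thus $y_0$ is uniformly distributed in $S\inv S$. So each of the $k$ products $x_iy_0$, for $1\leq i\leq k$, lies in $A$ with probability less than $1/(2k)$. As $k\epsilon^2+\frac12<1$, there is an outcome for which $x_0,\ldots,x_k$ and $y_0,\ldots,y_{k-1}$ form a staircase of length $k+1$. This contradicts $(*)$, and proves \eqref{eq:doubling}.

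Define a graph on $G/K$ by joining $gK$ to $g'K$ when $g\inv g'\in S\inv S$. Counting loops, it is regular of degree $D=|S\inv S|/|K|$, and
\[
|S|/|K|\leq D\leq 2k\alpha m\leq 4kC.
\]
Each component has at least $D$ vertices, so the number $u$ of components is at most $|G|/|S|\leq\epsilon\inv+2$. Fix a rooted spanning tree in each component. In specifying an automorphism of the graph, there are at most $m$ choices for the image of each root, and at most $D$ choices for the image of any other vertex once the image of its parent is known. The group $G$ acts on the graph with kernel $N_1$, the core of $K$. Therefore
\[
\log[G:N_1]\leq u\log m+m\log D\leq\lambda+O_k(\epsilon\inv).
\]
If $N_1$ is adequate, we are done. Otherwise $r\geq 2$, and \eqref{eq:step} gives $m_2\leq\exp(\lambda+O_k(\epsilon\inv))$. Now apply Lemma \ref{lem:iterate} with $s=2$.
\end{proof}

The lower bounds in Theorems \ref{thm:main} and \ref{thm:poly} use the following sets.

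\begin{lemma}\label{lem:alternate}
If $K_1\geq\cdots\geq K_r$ are subgroups of a group $G$, then $K_1\smd\cdots\smd K_r$ is $(r+1)$-stable.
\end{lemma}
\begin{proof}
We use induction on $r$, starting from the fact that the empty set is $1$-stable. Write the set as $A=K_1\setminus A'$, where $A'=K_2\smd\cdots\smd K_r$ is $r$-stable. Suppose that, for $1\leq i,j\leq r+1$, we have $a_ib_j\in A$ exactly when $i\leq j$. Then for all $i$ and $j$,
\[
a_ib_j=(a_ib_{r+1})(a_1b_{r+1})\inv(a_1b_j)\in K_1.
\]
So $a_ib_j\in A'$ exactly when $i>j$. Now $a_{r+1},\ldots,a_2$ and $b_r,\ldots,b_1$ contradict $r$-stability of $A'$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\epsilon\leq\frac16$ and $m=\lfloor\epsilon\inv\rfloor-1\geq 5$. Let $G_1$ be the symmetric group on $m$ points, and let $G_{i+1}=\F_2^{G_i}\rtimes G_i$, where $G_i$ permutes the coordinates regularly. Set $G=G_{k-1}$, and let $N_i$ be the kernel of the projection $G\to G_i$. Thus $N_{k-1}$ is trivial and $N_i/N_{i+1}\cong\F_2^{G_i}$.

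Let $K_1\leq G$ be the preimage of a point stabilizer in $G_1$. For $1\leq i\leq k-2$, let $K_{i+1}\leq N_i$ be the preimage of the hyperplane $\{v\in\F_2^{G_i}:v(1)=0\}$. The conjugates of this hyperplane are all of the coordinate hyperplanes, so the core of $K_{i+1}$ in $G$ is $N_{i+1}$. We have
\[
K_1\geq N_1\geq K_2\geq N_2\geq\cdots\geq K_{k-1}\geq N_{k-1},
\]
and $A=K_1\smd\cdots\smd K_{k-1}$ is $k$-stable by Lemma \ref{lem:alternate}. Let $H$ be an $\epsilon$-good normal subgroup. We show by induction that $H\leq N_i$ for all $i\leq k-1$.

If $H\not\leq N_1$, then the image of $H$ in $G_1$ contains the alternating group. Hence $|H\cap K_1|=|H|/m$ and $|H\cap N_1|\leq 2|H|/m!$. Since $K_1\setminus N_1\seq A\seq K_1$, the density of $A$ in $H$ is at most $\frac1m<1-\epsilon$, and at least $\frac1m-\frac{2}{m!}>\frac1{m+1}\geq\epsilon$. This is a contradiction.

Now suppose $H\leq N_i$ and $H\not\leq N_{i+1}$. By normality $H\not\leq K_{i+1}$, so exactly half of each coset of $H$ in $N_i$ lies in $K_{i+1}$. Since $[N_i:N_{i+1}]\geq 4$, one of these cosets has at most a quarter of its elements in $N_{i+1}$. But $1_A$ is constant on $N_i\setminus K_{i+1}$, and is constant with the opposite value on $K_{i+1}\setminus N_{i+1}$. So the density of $A$ in this coset lies in $[\frac14,\frac34]$, which is again a contradiction.

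Thus $H$ is trivial. Since $\frac12|G_{i+1}|\geq 2^{|G_i|}\geq\exp(\frac12|G_i|)$, we conclude that
\begin{equation}\label{eq:lower}
\nreg(k,\epsilon)\geq|G|\geq\exp^{k-2}(m!/2).
\end{equation}
Finally, $\log(m!/2)=\epsilon\inv\log\epsilon\inv-O(\epsilon\inv)$ by Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
In the basic sequence, let $t$ be least such that $C\delta_t\leq\epsilon$. Then $K_t$ is $\epsilon$-good, and its index is at most $m_t\leq 2(C/\epsilon)^{k-1}$.

For the converse, let $q\geq 2$ be an integer with $q+2<\epsilon\inv$. Take any finite group with a chain $G=K_0>K_1>\cdots>K_{k-1}$ in which each step has index $q$. Let $A=K_1\smd\cdots\smd K_{k-1}$, and put $K_k=\emptyset$. We claim that every $\epsilon$-good subgroup $H$ is contained in $K_{k-1}$, and so has index at least $q^{k-1}$.

Otherwise, $H\leq K_i$ and $H\not\leq K_{i+1}$ for some $0\leq i\leq k-2$. Then $2\leq[H:H\cap K_{i+1}]\leq q$. By averaging, there is $g\in K_{i+1}$ such that at most a proportion $1/q$ of $g(H\cap K_{i+1})$ lies in $K_{i+2}$. So at least half of $gH$ lies in $K_i\setminus K_{i+1}$, and a proportion at least $(q-1)/q^2\geq 1/(q+2)>\epsilon$ lies in $K_{i+1}\setminus K_{i+2}$. Since $1_A$ takes opposite constant values on these two sets, $H$ is not $\epsilon$-good. This proves the claim.

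For the first example, take $G=(\Z/q\Z)^{k-1}$ with $q=\lceil\epsilon\inv\rceil-3$. In $\F_p^n$ there is nothing to prove unless $2p\epsilon\leq 1$, and in that case we let $q$ be the largest power of $p$ not exceeding $1/(2\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
In the basic sequence, let $t$ be least such that $C\delta_t\leq\epsilon/m_t$. Then $|A\smd A_{K_t}|\leq\epsilon|K_t|$. For $s<t$ we have $Cm_{s+1}/\epsilon\leq(Cm_s/\epsilon)^2$. Hence $Cm_t/\epsilon\leq(2C^2/\epsilon^2)^{2^{k-2}}$, which gives the upper bound.

For the lower bound, let $B$ be an integer such that every coloring of the pairs from a $B$-element set with $2^{10}$ colors has a monochromatic set of size $4$. Given $r\geq 1$ and $\epsilon\leq 1/(8r)$, we construct a $(Br+2)$-stable subset of a cyclic group for which condition $(ii)$ requires index at least $(4\epsilon)^{-(3/2)^{r-1}}$. This suffices, as $B$ is an absolute constant.

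Put $p_{-1}=p_0=1$, and use Bertrand's postulate to choose primes $p_1<\cdots<p_r$ with
\[
\frac{p_{i-2}p_{i-1}}{4\epsilon}<p_i<\frac{p_{i-2}p_{i-1}}{2\epsilon}.
\]
By induction, $p_i\geq(4\epsilon)^{-(3/2)^{i-1}}$. Also $\prod_{i=1}^r(1-1/p_i)\geq 1-4\epsilon r\geq\frac12$. Let $G=\prod_{i=1}^r\Z/p_i\Z$. For $x\in G$, let $z_i(x)$ be $1$ if the $i$th coordinate of $x$ is zero, and $0$ otherwise. Define $A$ by
\[
1_A(x)\equiv\sum_{i=1}^r z_i(x)\prod_{1\leq j\leq i-3}z_j(x)\pmod 2.
\]

Let $H$ be a nontrivial subgroup, and let $Y$ be a union of its cosets. Then $H$ is a product of some of the factors of $G$; let the first of these be the $i$th. Consider the cosets of the $i$th factor on which the coordinates $j\leq i-3$ are zero, and all remaining coordinates other than the $i$th are nonzero. On each of them $1_Y$ is constant, while $1_A$ is congruent to $z_i$ plus a constant. Counting these cosets gives
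\[
|A\smd Y|\geq\tfrac12p_{i-2}p_{i-1}\prod_{j>i}p_j>\epsilon\prod_{j\geq i}p_j\geq\epsilon|H|.
\]
So only the trivial subgroup satisfies $(ii)$, and its index is at least $p_r$.

It remains to prove stability. We regard any two elements of $G$ as agreeing in all coordinates beyond the $r$th. If $a$ and $b$ first differ in coordinate $j$, then $1_A(a-b)$ is determined by $j$ and by which of the coordinates $j+1,j+2$ they agree in. Suppose that $(a_i,b_i)_{i\in I}$, with $I\seq\Z$, satisfies $a_i-b_{i'}\in A$ exactly when $i\leq i'$, and that all of these elements agree in the first $s$ coordinates. We claim that, after at most $B$ indices are discarded, all remaining elements agree in the first $s+1$ coordinates.

Call $i$ \emph{tight} if $a_i$ and $b_i$ agree in coordinates $s+1,s+2,s+3$. If $i<i'$ are tight and $a_i,a_{i'}$ differ in coordinate $s+1$, then $1_A(a_i-b_{i'})=1_A(a_{i'}-b_i)$, which is impossible. So it suffices to show that fewer than $B$ indices are not tight.

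Color each pair $i<i'$ of non-tight indices by $(U,U')$, where $U$ is the set of coordinates in $\{s+1,\ldots,s+5\}$ in which $a_i,b_{i'}$ agree, and $U'$ is the corresponding set for $a_{i'},b_i$. Suppose there is a monochromatic set of four indices, which we rename $1<2<3<4$. In any coordinate from $U$, the elements $a_1,a_2,a_3,b_2,b_3,b_4$ all agree. In any coordinate from $U'$, the elements $a_2,a_3,a_4,b_1,b_2,b_3$ all agree. So $U=U'$, and $a_2,b_2$ agree on $U$. As $2$ is not tight, $U$ omits one of $s+1,s+2,s+3$. It follows that $1_A(a_2-b_3)=1_A(a_3-b_2)$, a contradiction. This proves the claim.

After $r$ applications of the claim, starting from $s=0$, all remaining elements are equal, and so at most one index remains. Therefore $A$ is $(Br+2)$-stable.
\end{proof}

\begin{remark}
The bounds \eqref{eq:uniform} and \eqref{eq:lower} hold for all $k\geq 2$ and $\epsilon\leq\frac16$, and $C$ is doubly exponential in $k$. So for fixed $\epsilon\leq\frac16$ and $k\to\infty$, both $\nreg(k,\epsilon)$ and $\nstr(k,\epsilon)$ are towers of height $(1+o(1))k$.
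\end{remark}

\begin{remark}
Theorem \ref{thm:structure} shows that the optimal exponent for condition $(ii)$, without normality, is $2^{\Theta(k)}$. We have not determined its exact value, nor the best dependence on $k$ of the implied constant in Theorem \ref{thm:poly}.
\end{remark}

We end with graph regularity. By \cite[Corollary 3.5]{CPT} and its proof, the cosets of an $\epsilon$-good normal subgroup partition the graph $xy\in A$ so that all pairs are nearly empty or nearly complete. Theorem \ref{thm:main} gives the optimal number of parts in such a partition. For arbitrary stable graphs, the number of parts in \cite{MS} is polynomial in $\epsilon\inv$, with an exponent which is exponential in $k$. Coregliano and Jeronimo \cite{CJ} obtain $(1+o(1))\epsilon^{-\ell}\log\epsilon\inv$ good parts, where $\ell$ is the Littlestone dimension (the $2$-rank), and show that the exponent $\ell$ is optimal in terms of that parameter. Proposition \ref{prop:chain} gives the corresponding statement in terms of $k$.

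\begin{corollary}\label{cor:graph}
Let $k\geq 2$ and $0<\epsilon<\frac12$, and let $(V,W;E)$ be a finite $k$-stable bipartite graph.
\begin{enumerate}[$(i)$]
\item Every nonempty $Y\seq W$ has an $\epsilon$-good subset of size at least $\frac12(c\epsilon)^{k-1}|Y|$.
\item $W$ can be partitioned into $O_k(\epsilon^{-(k-1)}\log\epsilon\inv)$ sets which are $\epsilon$-good.
\end{enumerate}
In neither statement can the exponent $k-1$ be decreased.
\end{corollary}
\begin{proof}
Part $(i)$. Choose $Y'\seq Y$, with $|Y'|\geq\frac12|Y|$, on which some row is constant. If $Y'$ is not $\epsilon$-good, then another row takes the opposite value on more than $\epsilon|Y'|$ columns of $Y'$. So Proposition \ref{prop:chain} applies to $Y'$ with $\gamma=\epsilon$. Take the first $Y_t$ with $\delta_t\leq\epsilon$.

Part $(ii)$. Let $\theta=\frac12(c\epsilon/2)^{k-1}$. Using $(i)$, repeatedly remove an $\epsilon/2$-good set containing at least a proportion $\theta$ of the remaining columns. After $O_k(\theta\inv\log\epsilon\inv)$ steps, at most $\epsilon\theta|W|/2$ columns remain. Add these to the first set removed. That set had size at least $\theta|W|$, so the result is $\epsilon$-good.

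For optimality, let $\epsilon$ be small in terms of $k$, and take the abelian example from Theorem \ref{thm:poly} with $C_1\epsilon$ in place of $\epsilon$. By Lemma \ref{lem:subgroup}, every $\epsilon$-good set of columns in the associated graph has size $O_k(\epsilon^{k-1}|G|)$.
\end{proof}

\end{document}
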